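\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Truncated Octahedral Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hales and Song, and independently Cesaroni and Novaga, proved that the
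Archimedean truncated octahedron is the unique parallelohedron of least
surface area for its volume. We give a short elementary proof that can
be checked by hand. One trace estimate covers all five Fedorov types.
Three rank-one updates and the arithmetic--geometric mean inequality
then reduce the theorem to the monotonicity of an explicit function of
one variable.
\end{abstract}

\section{Introduction}

A convex polyhedron in $\R^3$ is a \emph{parallelohedron} if space can
be tiled face to face by its translates. Fedorov sorted these polyhedra
into five combinatorial types \cite{Fedorov}. The truncated octahedron
is the generic type, and the other four arise from it when families of
parallel edges shrink to zero. We compare parallelohedra by the
similarity invariant
\[
 \iota(\Z):=\frac{\area(\partial\Z)}{\vol(\Z)^{2/3}}.
\]

In 2006, Bezdek conjectured that $\iota$ is smallest for the
Archimedean truncated octahedron \cite[Conjecture~7.5]{Bezdek}. L\'angi
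settled the corresponding question for mean width \cite{Langi}, and
Jo\'os and L\'angi found the least value of $\iota$ on rhombic
dodecahedra \cite{JoosLangi}. Local minimality is due to Cesaroni and
Novaga for lattice Voronoi cells \cite{CNlocal} and to Song for all
parallelohedra \cite{Song}.

Two proofs of the conjecture appeared in September 2026. Hales and Song
\cite{HS} reduce the generic type to the nonnegativity of a polynomial
of degree $18$ in six variables, which they certify by computer on $54$
boxes. They give separate arguments for the dodecahedra and the prisms.
Cesaroni and Novaga \cite{CN} use a determinantal probability measure
and an entropy estimate derived from the Ball--Barthe inequality.
Further determinant inequalities handle the degenerate types and the
affine deformations. Novaga and Song have since solved the
four-dimensional problem, with the three-dimensional theorem as an
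input \cite{NS}.

This article gives a third proof.

\begin{theorem}[Hales--Song, Cesaroni--Novaga]\label{thm:main}
If $\Z\subset\R^3$ is a parallelohedron, then
\[
 \iota(\Z)\ge\frac{3(1+2\sqrt3)}{4^{2/3}},
\]
and the two sides agree exactly when $\Z$ is an Archimedean truncated
octahedron.
\end{theorem}

Beyond linear algebra and elementary inequalities, we use only the
classical description of parallelohedra as zonotopes and the standard
formulas for the volume and area of a zonotope. Both are stated in
Section~\ref{sec:model}.

Several ingredients come from earlier work. The zone matrix, its
adjugate, and the recovery of the zone weights from it are taken from
\cite{HS}, and are reproved here; see also \cite{CN}. Both papers remove
the affine deformation by comparing a trace with a determinant, an idea
that goes back to Petty's work on affine images of least surface area
\cite{Petty}. Cesaroni and Novaga also single out the three
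parallelogram directions and prove a sharp constraint on their leverage
scores. Proposition~\ref{prop:constraint} has a similar role, for
scores computed from the hexagonal facets alone.

The simplification comes from the choice of vectors against which the
facets are tested. The proof in \cite{HS} uses the unit normals of the
associated Voronoi cell, which brings in seven square roots depending
on six weights. We use the axes and the diagonals of a rectangular box,
whose side lengths are chosen at the end. The test then changes only
the three diagonal entries of a matrix whose determinant gives the
volume.

\subsection*{Outline of the proof}

Section~\ref{sec:model} attaches to $\Z$ a family of $3\times3$
matrices $G(\mb y)$, and Section~\ref{sec:trace} shows that
\[
 \iota(\Z)^3\ge108\,y_1y_2y_3\,\frac{\det G(\mb y)}{\det G(\mb1)}
 \qquad(y_j>0,\quad y_1^2+y_2^2+y_3^2\le4).
\]
The choice $\mb y=(\sqrt2,1,1)$, suitably permuted, disposes of the four
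degenerate types. For the generic type, Section~\ref{sec:parameters}
bounds the right side below by
\[
 108\prod_{j=1}^3\left(1+\frac{y_j-1}{1+a_j^2}\right)
 \qquad(y_j>1),
\]
where the positive numbers $a_j$ depend on $\Z$ and satisfy
$a_1a_2+a_2a_3+a_3a_1\le1$. Section~\ref{sec:scalar} chooses $\mb y$ so
that the product is at least $\lambda^3$, where
\[
 \lambda:=\frac{1+2\sqrt3}{4},\qquad
 108\lambda^3=\left(\frac{3(1+2\sqrt3)}{4^{2/3}}\right)^3.
\]
Section~\ref{sec:completion} combines these steps and identifies the
case of equality.

\subsection*{Notation}

Vectors are bold columns, $\mb e_1,\mb e_2,\mb e_3$ is the standard
basis, and $\mb1=(1,1,1)^T$. We write $\adj$ for the adjugate and
$\delta_{ij}$ for the Kronecker delta. A matrix is \emph{scalar} if it
is a multiple of the identity. When $i,j,k,\ell$ occur together, they
are $1,2,3,4$ in some order. When only $j,k,\ell$ occur, they are
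$1,2,3$ in some order. The scalars $\beta_{ij}$, $g_{ij}$, $b_{ij}$ are
symmetric in their indices. AM--GM is the arithmetic--geometric mean
inequality.

\section{Zones, facets, and volume}\label{sec:model}

\subsection{The six-zone model}

Fedorov's classification has the following standard form
\cite[\S2.1]{Langi}. Every parallelohedron in $\R^3$ is a translate of
\begin{equation}\label{eq:model}
 \Z=\sum_{1\le i<j\le4}[\mb0,\beta_{ij}\mb w_{ij}],
 \qquad \mb w_{ij}=\pm\,\mb u_k\times\mb u_\ell,
 \qquad \beta_{ij}\ge0,
\end{equation}
where $\mb u_1+\mb u_2+\mb u_3+\mb u_4=\mb0$ and
$|\det(\mb u_1,\mb u_2,\mb u_3)|=1$. The truncated-octahedral type is
the one in which all six \emph{zone weights} $\beta_{ij}$ are positive.

Changing the sign of a generator only translates $\Z$. We choose the
signs so that
\begin{equation}\label{eq:pairing}
 \mb u_h\cdot\mb w_{ij}=\delta_{hi}-\delta_{hj}\qquad(1\le h\le4).
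\end{equation}
Then $\mb w_{14},\mb w_{24},\mb w_{34}$ is the basis dual to
$\mb u_1,\mb u_2,\mb u_3$, and the $\mb w_{ij}$ are the edge vectors of
the tetrahedron with vertices $\mb0,\mb w_{14},\mb w_{24},\mb w_{34}$.
Three of these edges have determinant $0$ if they bound a face, and
$\pm1$ otherwise.

For a three-dimensional zonotope $\sum_e[\mb0,\mb z_e]$, the volume and
half the surface area are, respectively,
\begin{equation}\label{eq:zonotope}
 \sum_{e<f<g}|\det(\mb z_e,\mb z_f,\mb z_g)|
 \qquad\text{and}\qquad
 \sum_{e<f}|\mb z_e\times\mb z_f|;
\end{equation}
see \cite{Shephard} and \cite[Corollary~1]{JoosLangi}.

\subsection{The facet matrix}

Take the four diagonals of a cube,
\[
 \mb n_1=(1,-1,-1)^T,\quad \mb n_2=(-1,1,-1)^T,\quad
 \mb n_3=(-1,-1,1)^T,\quad \mb n_4=(1,1,1)^T.
\]
They sum to zero, and any three have determinant $\pm4$. There is
therefore a matrix $M$ with $\mb u_i=M\mb n_i$ for all $i$. It satisfies
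$|\det M|=1/4$ and $\mb u_j+\mb u_4=2M\mb e_j$ for $j\le3$. Put
\[
 \gamma_i:=\beta_{jk}\beta_{j\ell}+\beta_{jk}\beta_{k\ell}
                 +\beta_{j\ell}\beta_{k\ell}\quad(i\le4),
 \qquad
 s_j:=\beta_{j4}\beta_{k\ell}\quad(j\le3).
\]
The $\gamma_i$ belong to the four pairs of hexagonal facets, and the
$s_j$ to the three pairs of parallelograms. For $\mb y=(y_1,y_2,y_3)^T$
with positive entries, define
\begin{equation}\label{eq:G}
 N:=\sum_{i=1}^4\gamma_i\mb n_i\mb n_i^T,\qquad
 G(\mb y):=N+4\diag\left(\frac{s_1}{y_1},\frac{s_2}{y_2},
                         \frac{s_3}{y_3}\right).
\end{equation}
Finally, let $B:=\sum_{i<j}\beta_{ij}\mb w_{ij}\mb w_{ij}^T$ be the
\emph{zone matrix}.

\begin{lemma}[area and volume]\label{lem:formulas}
The parallelohedron \eqref{eq:model} satisfies
\begin{gather}
 \frac12\area(\partial\Z)
 =\sum_{i=1}^4\gamma_i|M\mb n_i|+2\sum_{j=1}^3s_j|M\mb e_j|,
 \label{eq:area}\\
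 \adj B=MG(\mb1)M^T,\qquad \det G(\mb1)=16\vol(\Z)^2.
 \label{eq:volume}
\end{gather}
In particular, every $G(\mb y)$ is positive definite.
\end{lemma}

\begin{proof}
The cross products of adjacent and of opposite edges are
\[
 \mb w_{jk}\times\mb w_{j\ell}=\pm\mb u_i,\qquad
 \mb w_{ij}\times\mb w_{k\ell}=\pm(\mb u_i+\mb u_j).
\]
Indeed, by \eqref{eq:pairing}, each right side is orthogonal to both
factors on the left. The lengths agree because both sides have inner
product $\pm1$ with $\mb w_{ij}$ in the first equation, and with
$\mb w_{ik}$ in the second. Collecting the fifteen pairs of edges in
\eqref{eq:zonotope} gives \eqref{eq:area}.

By the Cauchy--Binet formula for $2\times2$ minors,
\[
 \adj B=\sum_{e<f}\beta_e\beta_f
        (\mb w_e\times\mb w_f)(\mb w_e\times\mb w_f)^T=MG(\mb1)M^T,
\]
where $e,f$ run over the six edges. Every determinant of three edges is
$0$ or $\pm1$, so its square equals its absolute value. Cauchy--Binet
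and \eqref{eq:zonotope} thus give $\det B=\vol(\Z)$. Now
$\det\adj B=(\det B)^2$ proves \eqref{eq:volume}. The positive
semidefinite matrix $G(\mb1)$ is therefore invertible, and $G(\mb y)$ is
a combination of the same rank-one terms with positive factors.
\end{proof}

\section{A trace estimate}\label{sec:trace}

\begin{proposition}[box estimate]\label{prop:box}
If $y_1,y_2,y_3>0$ and $y_1^2+y_2^2+y_3^2\le4$, then
\begin{equation}\label{eq:box}
 \iota(\Z)^3\ge108\,y_1y_2y_3\,\frac{\det G(\mb y)}{\det G(\mb1)}.
\end{equation}
If equality holds, $y_1=y_2=y_3$, and $G(\mb y)$ is scalar, then $M$ is
a multiple of an orthogonal matrix.
\end{proposition}

\begin{proof}
Let $Y:=\frac12\diag(y_1,y_2,y_3)$. Then $|Y\mb n_i|\le1$ for every $i$,
and
\[
 G(\mb y)Y=\sum_{i=1}^4\gamma_i\mb n_i(Y\mb n_i)^T
             +2\sum_{j=1}^3s_j\mb e_j\mb e_j^T.
\]
By polar decomposition, there is an orthogonal matrix $O$ for which
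$P:=OMG(\mb y)Y$ is symmetric and positive definite. Cauchy--Schwarz
and \eqref{eq:area} give
\[
 \tr P=\sum_{i=1}^4\gamma_i\,(OM\mb n_i)\cdot(Y\mb n_i)
        +2\sum_{j=1}^3s_j\,(OM\mb e_j)\cdot\mb e_j
 \le\frac12\area(\partial\Z).
\]
Applying AM--GM to the eigenvalues of $P$, we obtain
\[
 \left(\frac{\area(\partial\Z)}6\right)^3\ge\det P
 =\frac{y_1y_2y_3}{32}\det G(\mb y).
\]
Division by $\vol(\Z)^2=\det G(\mb1)/16$ proves \eqref{eq:box}. In the
case of equality $P$ is scalar. If $G(\mb y)$ and $Y$ are scalar too,
then so is $OM$.
\end{proof}

\begin{corollary}[the degenerate types]\label{cor:degenerate}
If some zone weight vanishes, then $\iota(\Z)^3\ge108\sqrt2$.
\end{corollary}

\begin{proof}
Some $s_j$ is zero. Take $y_j=\sqrt2$ and $y_k=y_\ell=1$, so that
$G(\mb y)=G(\mb1)$.
\end{proof}

This is the sharp bound $\iota(\Z)\ge3\cdot2^{5/6}$ obtained for these
types in \cite{HS,CN}.

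\section{Reduction to three parameters}\label{sec:parameters}

In this section all six zone weights are positive. Then $N$ is positive
definite, and we define $a_1,a_2,a_3>0$ by
\begin{equation}\label{eq:a}
 a_j^2:=4s_j(N^{-1})_{jj}.
\end{equation}

\subsection{Rank-one updates}

\begin{lemma}\label{lem:updates}
If $y_1,y_2,y_3>1$, then
\begin{equation}\label{eq:updates}
 y_1y_2y_3\,\frac{\det G(\mb y)}{\det G(\mb1)}
 \ge\prod_{j=1}^3\left(1+\frac{y_j-1}{1+a_j^2}\right).
\end{equation}
Equality forces $N$ to be diagonal.
\end{lemma}

\begin{proof}
Pass from $\mb1$ to $\mb y$ one coordinate at a time. The $j$th step
replaces $H+4s_j\mb e_j\mb e_j^T$ by $H+4(s_j/y_j)\mb e_j\mb e_j^T$.
Here $H=N+D$, where $D$ is diagonal, $D_{jj}=0$, and the other two
diagonal entries of $D$ are positive. Put $t:=4s_j(H^{-1})_{jj}$. Since
$\det(H+c\,\mb e_j\mb e_j^T)=(1+c(H^{-1})_{jj})\det H$, this step
contributes to the left side of \eqref{eq:updates} the factor
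\[
 y_j\,\frac{1+t/y_j}{1+t}=1+\frac{y_j-1}{1+t}.
\]
It remains to see that $t\le a_j^2$. The maximum of
$2z_j-\mb z^TN\mb z$ over $\mb z\in\R^3$ is $(N^{-1})_{jj}$. Taking
$\mb z=H^{-1}\mb e_j$ gives
\[
 (H^{-1})_{jj}=2z_j-\mb z^TH\mb z\le(N^{-1})_{jj}-\mb z^TD\mb z,
\]
and so $t\le a_j^2$. If $t=a_j^2$, then $\mb z^TD\mb z=0$, and $\mb z$
is a multiple of $\mb e_j$. The off-diagonal entries in column $j$ of
$H$, which are those of $N$, then vanish.
\end{proof}

\subsection{The constraint on the parameters}

\begin{proposition}\label{prop:constraint}
The numbers \eqref{eq:a} satisfy $a_1a_2+a_2a_3+a_3a_1\le1$.
\end{proposition}

\begin{proof}
Let $\sigma_1$ and $\sigma_3$ be the first and third elementary
symmetric functions of $\gamma_1,\ldots,\gamma_4$, and put
\[
 g_{ij}:=\gamma_i+\gamma_j,\qquad b_{ij}:=\beta_{ij}g_{ij}.
\]
Cauchy--Binet gives $\det N=16\sigma_3$. Each diagonal entry of $N$ is
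$\sigma_1=g_{j4}+g_{k\ell}$, and $N_{k\ell}=g_{j4}-g_{k\ell}$. The
cofactor of $N_{jj}$ is therefore $4g_{j4}g_{k\ell}$, so that
\begin{equation}\label{eq:a-b}
 a_j^2=\frac{b_{j4}b_{k\ell}}{\sigma_3}.
\end{equation}

We use the polynomial identity
\begin{equation}\label{eq:identity}
 2\sigma_1\sigma_3=\sum_{i=1}^4\gamma_i\,g_{jk}g_{j\ell}g_{k\ell}.
\end{equation}
On both sides, each monomial $\gamma_i^2\gamma_j\gamma_k$ has
coefficient $2$, the monomial $\gamma_1\gamma_2\gamma_3\gamma_4$ has
coefficient $8$, and no other monomial occurs. By the definition of
$\gamma_i$, the $i$th summand is
\[
 g_{k\ell}\,b_{jk}b_{j\ell}+g_{j\ell}\,b_{jk}b_{k\ell}
 +g_{jk}\,b_{j\ell}b_{k\ell}.
\]
Group the resulting twelve terms by their factor $g_{k\ell}$, and apply
AM--GM to each of the six pairs:
\[
 2\sigma_1\sigma_3
 =\sum_{k<\ell}g_{k\ell}\,(b_{ik}b_{i\ell}+b_{jk}b_{j\ell})
 \ge2\sum_{k<\ell}g_{k\ell}\sqrt{b_{ik}b_{i\ell}b_{jk}b_{j\ell}}.
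\]
The terms $k\ell=12$ and $k\ell=34$ have the same square root,
$\sqrt{b_{14}b_{23}b_{24}b_{13}}$, which is $\sigma_3a_1a_2$ by
\eqref{eq:a-b}. Their coefficients add up to $g_{12}+g_{34}=\sigma_1$.
The other two pairs of opposite edges behave in the same way. The last
expression in the display is thus
$2\sigma_1\sigma_3(a_1a_2+a_2a_3+a_3a_1)$.
\end{proof}

\section{The scalar inequality}\label{sec:scalar}

\subsection{A function of one variable}

For $0\le x\le1$, put $r:=\sqrt{2-2x/3}$ and $\rho:=1/(1+r)$. Then
\begin{equation}\label{eq:rho}
 2\rho+\rho^2\left(1-\frac{2x}3\right)
 =\frac{2}{1+r}+\frac{r-1}{1+r}=1.
\end{equation}
Define
\[
 F(x):=1+\left(1-\frac x4\right)\rho+\frac{3x}{16}\,\rho^2
         +\frac{x^2}{64}\,\rho^3.
\]

\begin{lemma}\label{lem:F}
The function $F$ decreases strictly from $F(0)=\sqrt2$ to
$F(1)=\lambda^3$.
\end{lemma}

\begin{proof}
We have $\rho(0)=\sqrt2-1$ and $\rho(1)=2\sqrt3-3$. Hence $F(0)=\sqrt2$
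and $F(1)=(1+\rho(1)/4)^3=\lambda^3$. Since $r\ge2/\sqrt3$,
\[
 0<\rho<\frac12,\qquad
 0<\rho'=\frac{\rho^2}{3r}\le\frac{\rho^2}{2\sqrt3}.
\]
In the derivative
\[
 F'=\rho'\left(1-\frac x4+\frac{3x\rho}8+\frac{3x^2\rho^2}{64}\right)
     -\frac\rho4+\frac{3\rho^2}{16}+\frac{x\rho^3}{32},
\]
the expression in parentheses is at most $1$, because
$\frac3{16}+\frac3{256}<\frac14$. Consequently
\[
 \frac{F'}{\rho}\le\frac1{4\sqrt3}-\frac14+\frac3{32}+\frac1{128}
 =\frac1{4\sqrt3}-\frac{19}{128}.
\]
This is negative, since $32^2=1024<1083=3\cdot19^2$.
\end{proof}

\subsection{The choice of the box}

\begin{proposition}\label{prop:scalar}
Let $a_1,a_2,a_3>0$ satisfy $q:=a_1a_2+a_2a_3+a_3a_1\le1$. There are
$y_1,y_2,y_3>1$ with $y_1^2+y_2^2+y_3^2\le4$ such that
\begin{equation}\label{eq:scalar}
 \prod_{j=1}^3\left(1+\frac{y_j-1}{1+a_j^2}\right)\ge\lambda^3,
\end{equation}
where the inequality is strict unless $a_1=a_2=a_3$ and $y_1=y_2=y_3$.
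\end{proposition}

\begin{proof}
Put
\[
 m:=a_1+a_2+a_3,\qquad p:=(a_1+a_2)(a_2+a_3)(a_3+a_1),\qquad
 x:=\frac{8a_1a_2a_3}{p}.
\]
By AM--GM, $0<x\le1$, and $x=1$ only when the $a_j$ are equal. With
$\rho=\rho(x)$, choose
\[
 y_j:=1+\rho\,\omega_j,\qquad \omega_j:=\frac{a_ka_\ell}{q}.
\]

We first check the bound on $\sum y_j^2$. We have
$mq=p+a_1a_2a_3\le9p/8$ and $3q\le m^2$. Hence $3q^2\le m^2q\le9mp/8$.
As the $\omega_j$ sum to one, it follows that
\[
 \sum_j\omega_j^2=1-\frac{2m\,a_1a_2a_3}{q^2}
 =1-\frac{mp}{4q^2}\,x\le1-\frac{2x}3.
\]
By \eqref{eq:rho},
$\sum_jy_j^2=3+2\rho+\rho^2\sum_j\omega_j^2\le4$.

Next we estimate the product. Since $q\le1$, we have
$q(1+a_j^2)\le q+a_j^2=(a_j+a_k)(a_j+a_\ell)$. Therefore
\[
 \frac{y_j-1}{1+a_j^2}\ge\rho\,\zeta_j,\qquad
 \zeta_j:=\frac{a_ka_\ell}{(a_j+a_k)(a_j+a_\ell)}
         =\frac{a_ka_\ell(a_k+a_\ell)}{p}.
\]
The three numerators in the last fraction have sum $p-2a_1a_2a_3$ and
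product $(a_1a_2a_3)^2p$. Thus
\[
 \zeta_1+\zeta_2+\zeta_3=1-\frac x4\ge\frac34,\qquad
 \zeta_1\zeta_2\zeta_3=\frac{x^2}{64},
\]
and Newton's inequality gives
\[
 \zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1
 \ge\sqrt{3(\zeta_1+\zeta_2+\zeta_3)\,\zeta_1\zeta_2\zeta_3}
 \ge\frac{3x}{16}.
\]
Expanding $\prod_j(1+\rho\zeta_j)$, we see that the left side of
\eqref{eq:scalar} is at least $F(x)$. By Lemma~\ref{lem:F},
$F(x)>\lambda^3$ unless $x=1$. When $x=1$ we have $F(x)=\lambda^3$, the
$a_j$ are equal, and so are the $y_j$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Z$ in the form \eqref{eq:model}. We must show that
$\iota(\Z)^3\ge108\lambda^3$. If a zone weight vanishes, then
Corollary~\ref{cor:degenerate} and Lemma~\ref{lem:F} give
$\iota(\Z)^3\ge108\sqrt2>108\lambda^3$.

Assume now that all the weights are positive. By
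Proposition~\ref{prop:constraint}, the numbers \eqref{eq:a} satisfy the
hypothesis of Proposition~\ref{prop:scalar}. For the vector $\mb y$
supplied there, \eqref{eq:box}, \eqref{eq:updates} and
\eqref{eq:scalar} give
\begin{equation}\label{eq:chain}
 \frac{\iota(\Z)^3}{108}
 \ge y_1y_2y_3\,\frac{\det G(\mb y)}{\det G(\mb1)}
 \ge\prod_{j=1}^3\left(1+\frac{y_j-1}{1+a_j^2}\right)
 \ge\lambda^3.
\end{equation}

Suppose that equality holds throughout \eqref{eq:chain}. We read the
three equalities from right to left.
\begin{enumerate}
\item By Proposition~\ref{prop:scalar}, the $a_j$ are equal and the
$y_j$ are equal.
\item By Lemma~\ref{lem:updates}, $N$ is diagonal. Its diagonal entries
all equal $\sum_i\gamma_i$, so $N$ is scalar. Then \eqref{eq:a} shows
that the $s_j$ are equal. Hence $G(\mb1)$ and $G(\mb y)$ are scalar.
\item By Proposition~\ref{prop:box}, $M$ is a multiple of an orthogonal
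matrix. The $\mb u_i$ are therefore the vertices of a regular
tetrahedron centered at the origin, and the $\mb w_{ij}$ are a common
multiple of its edge vectors $\mb u_i-\mb u_j$.
\end{enumerate}
Now \eqref{eq:volume} shows that $\adj B$, and hence $B$, is scalar. By
\eqref{eq:pairing}, $\beta_{ij}=-\mb u_i^TB\mb u_j$, so the six weights
are equal. Thus $\Z$ is a translate of the Minkowski sum of the six
edges of a regular tetrahedron, which is an Archimedean truncated
octahedron.

Conversely, that polyhedron is obtained, up to similarity, by taking
every $\beta_{ij}=1$ and $M=4^{-1/3}\diag(1,1,1)$. Then $\gamma_i=3$ and
$s_j=1$, and Lemma~\ref{lem:formulas} gives volume $16$ and surface area
$12\cdot4^{-1/3}(1+2\sqrt3)$. Its quotient is
$3(1+2\sqrt3)/4^{2/3}$.
\end{proof}

\end{document}
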